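\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\trG}{\tr_{\Gamma}}
\newcommand{\StrG}{\Str_{\Gamma}}
\newcommand{\n}[1]{\left\| #1\right\|}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Large time estimate for the $L^2$-eta form]{A short proof of the large time estimate for the $L^2$-eta form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Azzali's theorem that the $L^2$-eta integrand of a family of generalised Dirac operators on a normal covering of a fibre bundle is integrable at large time, when the spectral projections are regular and the Novikov--Shubin invariants exceed $3(\dim B+1)$. The proof consists of one trace norm estimate and a count of powers of $t$ in the Volterra series, and it gives the rate $t^{-3/2}$. A supplement shows that locally uniform decay of the heat trace, with exponent larger than $\frac12\dim B$, is by itself sufficient for integrability.
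\end{abstract}

\maketitle

\section{Introduction}

The eta form of Bismut and Cheeger \cite{BC} is the transgression term of the local index theorem for families. It is an integral over $0<t<\infty$ of a form $\eta_t$ built from the heat operator of the Bismut superconnection. If the fibres are compact and the kernels form a bundle, then $\eta_t=\cO(t^{-3/2})$ at infinity. The classical argument, which goes back to Berline and Vergne, uses the spectral gap to bring the curvature of the superconnection to block diagonal form \cite{BV}, \cite[Ch.~9]{BGV}.

On a \emph{normal covering of a fibre bundle} $M\to B$ there is usually no gap. Following work of Gong and Rothenberg \cite{GR}, Heitsch and Lazarov \cite{HL} created one by cutting out a spectral interval $(0,\ep)$ which shrinks as $t$ grows. Azzali \cite[Theorem 3.4]{Az} applied their method to $\eta_t$, and obtained $\eta_t=\cO(t^{-1-\delta})$ for families with regular spectral projections and Novikov--Shubin invariants larger than $3(\dim B+1)$. Her construction of the $L^2$-eta and $L^2$-rho forms rests on this theorem. Its proof needs the diagonalization of a truncated superconnection, bounds on the conjugating operators and the remainders in terms of $\ep$, separate estimates for the spectral blocks, and a comparison of the truncated heat operator with the true one.

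We prove this theorem (Theorem \ref{main} below) without any of these steps. Let $P$ be the projection onto the kernel of the Dirac operator $D$, and write each heat factor of the Volterra series as $e^{-sD^2}=P+H(s)$. A product with $m$ factors $H$ has integral $\cO(t^{-m})$ over the simplex, as one sees by putting the trace norm on the factor $H(s)$ with the largest $s$. On the other hand, since $DP=0$ and $P[\nabla,D]P=0$, such a product enters $t^{3/2}\eta_t$ with a coefficient at most $t^m$. Hence $\eta_t=\cO(t^{-3/2})$.

The closest earlier method is that of Azzali, Goette and Schick \cite{AGS}, developed further by So and Su \cite{SS}. From \cite{AGS} we take the idea of estimating the Volterra series term by term, through operator norms and the trace norm of $e^{-sD^2}-P$, with no spectral cut-off. Their argument uses the flatness of the de Rham superconnection, and so is confined to Euler and signature operators, for which it needs only positive Novikov--Shubin invariants. The identity $P[\nabla,D]P=0$ is classical, and underlies the Berline--Vergne argument too. What we add is the estimate of Lemma \ref{word} and the count \eqref{count}, which apply to all generalised Dirac operators.

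The same proof gives more. In Theorem \ref{weak}, which is not needed for Theorem \ref{main}, we lower the bound $3(\dim B+1)$ to $\frac12\dim B$, and we drop all assumptions on the spectral projections when the decay of the heat trace is locally uniform. The threshold agrees with the one found by Benameur and Heitsch \cite{BH} for the Chern character of the index bundle of a Riemannian foliation. In that problem it is optimal \cite{BHW}; we make no such claim for the eta form.

\section{Families of Dirac operators on normal coverings}

The setting is that of \cite{Az}. Let $\tilde M\to B$ be a smooth fibre bundle on which a discrete group $\Gamma$ acts fibrewise, freely and properly discontinuously, so that $M=\tilde M/\Gamma\to B$ is a bundle of closed manifolds. Put $q=\dim B$. Fix on $M$ a vertical metric, a horizontal distribution with curvature $T$, and a vertical Dirac bundle $E$, and lift them to $\tilde M$. All operators below live on the covering, so we omit tildes on them. We write $D=(D_z)_{z\in B}$ for the family of Dirac operators, and $\nabla$ for the natural unitary connection on the bundle of fibrewise sections.

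We denote by $\n{\cdot}$ the operator norm on $L^2(\tilde M_z,\tilde E_z)$, and by $\n{A}_1=\trG|A|$ the $\Gamma$-trace norm. The standard facts we use about them are listed in Appendix \ref{app}. Constants $C$ and symbols $\cO$ are uniform for $z$ in a compact set $K\subset B$, unless a single point $z$ is specified.

\subsection{The superconnection and its heat operator}
With $\Theta=c(T)/4$, the rescaled Bismut superconnection is $\BB_t=\sqrt t\,D+\nabla-t^{-1/2}\Theta$. Thus
\begin{equation}\label{deriv}
2t^{3/2}\,\frac{d\BB_t}{dt}=tD+\Theta ,
\end{equation}
and $\BB_t^2=tD^2+F_t$, where, in terms of supercommutators,
\begin{equation}\label{curv}
F_t=t^{1/2}[\nabla,D]+\bigl(\nabla^2-[D,\Theta]\bigr)-t^{-1/2}[\nabla,\Theta]+t^{-1}\Theta^2 .
\end{equation}
Each of the four summands is a form of positive degree on $B$, whose coefficients are $\Gamma$-invariant vertical differential operators of order at most one. The heat operator is given by the finite Volterra series \cite[Appendix to Ch.~9]{BGV}
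\begin{equation}\label{volt}
e^{-\BB_t^2}=\sum_{k=0}^{q}(-1)^k\int_{\Delta_k}e^{-t\sigma_0D^2}F_t\,e^{-t\sigma_1D^2}\cdots F_t\,e^{-t\sigma_kD^2}\,d\sigma .
\end{equation}
Here $\Delta_k=\{\sigma_i>0,\ \sigma_0+\dots+\sigma_k=1\}$ and $d\sigma=d\sigma_1\cdots d\sigma_k$.

\subsection{The eta integrands}
\subsubsection{Even dimensional fibre}
Let $\tau$ be the chirality operator, so that $\StrG A=\trG(\tau A)$. We put
\[
\eta_t=\StrG\Bigl(\frac{d\BB_t}{dt}\,e^{-\BB_t^2}\Bigr).
\]
\subsubsection{Odd dimensional fibre}
Now $E$ is ungraded and we set $\tau=1$. As usual $D$ and $\Theta$ still count as odd when moved past differential forms \cite[\S5]{Q}. We put
\[
\eta_t=\tr_\Gamma^{even}\Bigl(\frac{d\BB_t}{dt}\,e^{-\BB_t^2}\Bigr),
\]
where the superscript selects the forms of even degree. Signs play no role in the estimates, so the two cases will be treated together.

\section{The $L^2$-eta form}

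\subsection{The Novikov--Shubin invariants of the family}
Let $P$ be the family of orthogonal projections onto $\ker D$, and set
\[
P_\ep=\chi_{(0,\ep)}(D^2),\qquad H(s)=e^{-sD^2}-P .
\]
The \emph{Novikov--Shubin invariant} $\alpha_z$ of $D_z$ is the supremum of the $a$ for which $\trG P^z_\ep=\cO(\ep^a)$ as $\ep\to0$. For $K\subset B$ compact, $\alpha_K=\inf_{z\in K}\alpha_z$.

\begin{definition}[\cite{HL,Az}]
The family $D$ has \emph{regular spectral projections} if $P$ and, for small $\ep$, $P_\ep$ depend smoothly on $z$, and their covariant derivatives are smooth families of $\Gamma$-invariant operators of order $-\infty$, bounded independently of $\ep$. It has \emph{regularity} $>A$ if $\alpha_K>A$ for every compact $K\subset B$.
\end{definition}

\subsection{The large time estimate}

\begin{theorem}\label{main}
Let $D$ have regular spectral projections and regularity $>3(\dim B+1)$. Then, for fibres of either parity, there is $\delta>0$ such that $\eta_t=\cO(t^{-1-\delta})$ as $t\to\infty$, uniformly on compact subsets of $B$. In fact regularity $>\dim B+1$ is enough, and one can take $\delta=\frac12$.
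\end{theorem}

The hypotheses enter only through the following lemma.

\begin{lemma}\label{hyp}
Let $D$ have regular spectral projections, and let $0<\alpha<\alpha_K$. Then
\begin{gather}
P[\nabla,D]P=0, \label{PRP}\\
\n{H(s)}_1\le Cs^{-\alpha}\qquad\text{for } s\ge\tfrac12,\ z\in K. \label{decay}
\end{gather}
\end{lemma}

\begin{proof}
Write $A'=[\nabla_U,A]$, for a vector field $U$ on $B$. Differentiating $DP=0$ gives $D'P+DP'=0$, and multiplying by $P$ on the left gives \eqref{PRP}.

For small $\ep$ we have $P_\ep'=P_\ep'P_\ep+P_\ep P_\ep'$. Hence $P_\ep P_\ep'P_\ep=0$ and $\trG P_\ep'=2\trG(P_\ep P_\ep'P_\ep)=0$. So $\trG P_\ep$ is locally constant in $z$, and the bound $\trG P_\ep=\cO(\ep^\alpha)$ is uniform on $K$. Since also $\trG P_\ep\le e^{\ep/4}\trG e^{-D^2/4}$, we get $\trG P_\ep\le C\ep^\alpha e^{\ep/4}$ for all $\ep>0$. For $s\ge\frac12$ the spectral theorem now gives
\[
\n{H(s)}_1=\int_0^\infty se^{-s\ep}\,\trG P_\ep\,d\ep\le C\int_0^\infty se^{-s\ep/2}\ep^\alpha\,d\ep=C's^{-\alpha}.\qedhere
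\]
\end{proof}

By a \emph{word} we mean a product
\[
W(s)=V_0X_0(s_0)\,V_1X_1(s_1)\cdots V_kX_k(s_k),\qquad s=(s_0,\dots,s_k),
\]
where each $V_i$ is a smooth family of $\Gamma$-invariant vertical differential operators of order at most one, and each $X_i$ is either $H$ or the constant function $P$.

\begin{lemma}\label{word}
Assume \eqref{decay} for some $\alpha>0$. If a word $W$ has exactly $m$ factors $H$, and $m\neq\alpha$, then
\[
\int_{\Delta_k}\n{W(t\sigma)}_1\,d\sigma=\cO\bigl(t^{-\min(m,\alpha)}\bigr)\qquad\text{as } t\to\infty .
\]
\end{lemma}

\begin{proof}
By the elliptic estimate \eqref{ell} and the spectral theorem,
\begin{equation}\label{op}
\n{V_iP}\le C,\qquad \n{V_iH(s)}\le C\max(1,s^{-1/2}).
\end{equation}
Writing $P=P^2$ and $H(s)=H(s/2)^2$, we deduce from \eqref{heat} and \eqref{decay} that
\begin{equation}\label{trn}
\n{V_iP}_1\le C,\qquad \n{V_iH(s)}_1\le Cs^{-\alpha}\quad (s\ge1).
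\end{equation}
Let $t\ge k+1$ and $s=t\sigma$, so that at least one $s_i$ is $\ge1$. Put $I=\{i: X_i=H\}$ and $J=\{i\in I: s_i\ge1\}$. We apply \eqref{trn} to one factor of $W$ and \eqref{op} to all the others. If $J$ is empty, then some $X_l$ is $P$, and we choose that factor; this already settles the case $m=0$. If $J$ is not empty, we choose $l\in J$ with $s_l$ largest, and use $s_l^{-\alpha}\le\prod_{i\in J}s_i^{-\alpha/m}$. In both cases
\begin{equation}\label{prod}
\n{W(s)}_1\le C\prod_{i\in I}f_{\alpha/m}(s_i),\qquad\text{where}\quad
f_a(x)=\begin{cases}x^{-1/2}, & x\le1,\\ x^{-a}, & x\ge1.\end{cases}
\end{equation}

For nonincreasing functions $g_0,\dots,g_k\ge0$ on $(0,1]$ one has
\begin{equation}\label{simplex}
\int_{\Delta_k}\prod_{i=0}^k g_i(\sigma_i)\,d\sigma\le (k+1)^2\prod_{i=0}^k\int_0^1g_i .
\end{equation}
Indeed, $\Delta_k$ is covered by the $k+1$ sets $\{\sigma_l\ge\frac1{k+1}\}$. On the $l$-th set $g_l(\sigma_l)\le(k+1)\int_0^1g_l$, and the other $\sigma_i$ are coordinates with values in $[0,1]$. Apply \eqref{simplex} to \eqref{prod}, with $g_i=1$ for $i\notin I$. The lemma follows, because
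\begin{equation}\label{onevar}
\int_0^1f_a(tu)\,du=\frac1t\int_0^tf_a(x)\,dx=\cO\bigl(t^{-\min(1,a)}\bigr)\qquad (a\ne1).
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $K$ lies in a coordinate chart. Choose $\alpha$ with $q+1<\alpha<\alpha_K$. Multiply \eqref{volt} on the left by \eqref{deriv}, substitute \eqref{curv} and $e^{-sD^2}=P+H(s)$, and expand. Each coefficient of the form $2t^{3/2}\eta_t$ becomes a finite sum of terms
\begin{equation}\label{term}
\pm\, t^{w}\int_{\Delta_k}\trG\bigl(\tau W(t\sigma)\bigr)\,d\sigma,\qquad k\le q,
\end{equation}
where $W$ is a word; Lemma \ref{word} justifies taking the trace under the integral. The exponent is $w=w_0+\dots+w_k$, where $t^{w_i}$ is the power of $t$ that accompanies $V_i$ in \eqref{deriv} or \eqref{curv}.

Put $h_i=1$ if $X_i=H$ and $h_i=0$ if $X_i=P$, and let $h_{-1}=h_k$. We claim that, unless the term \eqref{term} vanishes,
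\begin{equation}\label{count}
w_i\le\tfrac12(h_{i-1}+h_i)\qquad\text{for } i=0,\dots,k .
\end{equation}
There are only two cases with $w_i>0$.
\begin{itemize}
\item $w_i=\frac12$: here $i\ge1$ and $V_i$ is a coefficient of $[\nabla,D]$. If $X_{i-1}=X_i=P$, then $W=0$ by \eqref{PRP}.
\item $w_i=1$: here $i=0$ and $V_0=D$. If $X_0=P$, then $W=0$. If $X_k=P$, then $\trG(\tau W)=\trG(\tau WP)=\trG(\tau PW)=0$, since $P$ commutes with $\tau$ and $PD=0$.
\end{itemize}
This proves \eqref{count}. Summing over $i$ gives $w\le m$, where $m$ is the number of factors $H$ in $W$. As $m\le q+1<\alpha$, Lemma \ref{word} shows that \eqref{term} is $\cO(t^{w-m})=\cO(1)$. Hence $\eta_t=\cO(t^{-3/2})$.
\end{proof}

Small time is a separate, local question: $\eta_t$ is always integrable on $(0,1]$, uniformly on compact sets (see \cite[Ch.~10]{BGV}, and \cite[Prop.~2.5]{Az} for coverings). We use this fact only to record the consequence drawn in \cite{Az}.

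\begin{cor}\label{coreta}
Under the hypotheses of Theorem \ref{main}, the integral $\hat\eta_{(2)}(D)=\int_0^\infty\eta_t\,dt$ converges uniformly on compact sets, and so defines a continuous differential form on $B$.
\end{cor}

\subsection{Case of non-smooth spectral projections}
The decay \eqref{decay} turns out to be the only hypothesis needed, and a smaller exponent will do.

\begin{theorem}\label{weak}
Suppose that on each compact $K\subset B$ the bound \eqref{decay} holds for some $\alpha>\frac12\dim B$. Then $\eta_t=\cO(t^{-1-\delta})$ on $K$ for every $\delta\le\frac12$ with $\delta<\alpha-\frac12\dim B$.
\end{theorem}

\begin{proof}
\emph{Step 1: \eqref{decay} implies \eqref{PRP}.} Take a smooth curve $z(r)$, $|r|\le1$, with $\dot z(0)=U$. Parallel transport for $\nabla$ is unitary and $\Gamma$-equivariant. It turns $D_{z(r)}$ into a smooth family $D_r$ of invariant first order operators on the fibre over $z(0)$. In this step $P_r$ and $H_r(s)$ denote the operators $P$ and $H(s)$ of $D_r$. As $r\to0$, the quotients $A_r=(D_r-D_0)/r$ converge to $A_0=[\nabla_U,D]$ in the norm of operators $L^2_1\to L^2$. So $A_rP_0\to A_0P_0$ in both $\n{\cdot}$ and $\n{\cdot}_1$.

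We have $P_rA_rP_0=0$. Moreover, since $1-e^{-x^2}\le|x|$,
\[
\bigl\|P_0(1-e^{-sD_r^2})\bigr\|=\bigl\|(1-e^{-sD_r^2})P_0\bigr\|\le\sqrt s\,\n{D_rP_0}=\sqrt s\,|r|\,\n{A_rP_0}.
\]
Inserting $1=P_r+H_r(s)+(1-e^{-sD_r^2})$ to the left of $A_r$, we find
\[
\n{P_0A_rP_0}_1\le C\bigl(s^{-\alpha}+\sqrt s\,|r|\bigr)\qquad(s\ge1).
\]
Taking $s=1/|r|$ and letting $r\to0$ gives $P_0A_0P_0=0$.

\emph{Step 2: the estimate.} Decreasing $\alpha$ slightly, we may assume $2\alpha\notin\mathbb Z$. By Step 1, every nonzero term \eqref{term} still has $w\le m$. It suffices to show that it is $\cO(1+t^{(q+1)/2-\alpha})$. If $w_0=0$, then $w\le q/2$, and this follows from Lemma \ref{word}.

If $w_0=1$, then $w\le 1+q/2$, $V_0=D$ and $X_0=H$. Since $\n{DH(s)}\le s^{-1/2}$, the bounds \eqref{op} and \eqref{trn} for the first factor both improve by $s_0^{-1/2}$ when $s_0\ge1$. Put $a=\alpha/(m-\frac12)\neq1$. In the proof of \eqref{prod}, share the exponent $\alpha$ by giving $a/2$ to the index $0$ and $a$ to each of the other $m-1$ indices in $I$. This yields
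\[
\n{W(s)}_1\le C\,f_{(1+a)/2}(s_0)\prod_{i\in I\setminus\{0\}}f_a(s_i).
\]
By \eqref{simplex} and \eqref{onevar}, the integral over $\Delta_k$ is $\cO(t^{-m})$ if $a>1$, and $\cO(t^{-\alpha-1/2})$ if $a<1$. Multiplying by $t^w$ gives the required bound in both cases.
\end{proof}

\begin{remark}
Corollary \ref{coreta} therefore holds under the hypothesis of Theorem \ref{weak}. By Lemma \ref{hyp}, this covers all families with regular spectral projections and regularity $>\frac12\dim B$. As in \cite{Az}, the estimates are in the $C^0$-norm on $B$, and we do not claim that $\hat\eta_{(2)}(D)$ is differentiable.
\end{remark}

\appendix
\section{Standard facts on normal coverings}\label{app}

The following facts hold for every family as in Section 2, with no assumption on the spectrum; see \cite{At,Va}.

\subsection{The $\Gamma$-trace}
The bounded $\Gamma$-invariant operators on $L^2(\tilde M_z,\tilde E_z)$ form a von Neumann algebra with a faithful, normal, semifinite trace $\trG$. If $X,Y$ belong to this algebra and $A$ is of $\Gamma$-trace class, then
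\[
|\trG A|\le\n{A}_1,\qquad \n{XAY}_1\le\n{X}\,\n{A}_1\n{Y},\qquad \trG(XA)=\trG(AX).
\]
An invariant operator of order $-\infty$, that is, one which is bounded between any two Sobolev spaces, is of $\Gamma$-trace class. Its trace is the integral over a fundamental domain of the pointwise trace of its kernel on the diagonal. For a smooth family $A$ of such operators and a vector field $U$ on $B$ one has $U(\trG A)=\trG[\nabla_U,A]$.

\subsection{Elliptic estimates}
Each $D_z$ is self-adjoint, with domain the first Sobolev space $L^2_1$. If $V$ is a smooth family of invariant vertical differential operators of order at most one, G\aa rding's inequality gives
\begin{equation}\label{ell}
\n{Vu}\le C\bigl(\n{u}+\n{Du}\bigr),\qquad u\in L^2_1 .
\end{equation}
For fixed $s>0$, elliptic regularity and the Sobolev embedding bound the kernel of $e^{-sD^2}$, so that
\begin{equation}\label{heat}
\n{P}_1\le\trG e^{-sD^2}\le C(s).
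\end{equation}
The constants are uniform for $z\in K$, because all the data are lifted from the compact set $M|_K$.

\begin{thebibliography}{BHW}

\bibitem[At]{At} M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[Az]{Az} S. Azzali, \emph{$L^2$-rho form for normal coverings of fibre bundles}, arXiv:0704.0909, version dated September 4, 2010.

\bibitem[AGS]{AGS} S. Azzali, S. Goette and T. Schick, \emph{Large time limit and local $L^2$-index theorems for families}, J. Noncommut. Geom. \textbf{9} (2015), 621--664.

\bibitem[BH]{BH} M.-T. Benameur and J.~L. Heitsch, \emph{Index theory and non-commutative geometry II. Dirac operators and index bundles}, J. K-Theory \textbf{1} (2008); arXiv:math/0504385.

\bibitem[BHW]{BHW} M.-T. Benameur, J.~L. Heitsch and C. Wahl, \emph{An interesting example for spectral invariants}, arXiv:1304.7086.

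\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Grundlehren Math. Wiss. 298, Springer, 1992.

\bibitem[BV]{BV} N. Berline and M. Vergne, \emph{A proof of Bismut local index theorem for a family of Dirac operators}, Topology \textbf{26} (1987), 435--463.

\bibitem[BC]{BC} J.-M. Bismut and J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem[GR]{GR} D. Gong and M. Rothenberg, \emph{Analytic torsion forms for noncompact fiber bundles}, MPIM preprint, 1997.

\bibitem[HL]{HL} J.~L. Heitsch and C. Lazarov, \emph{A general families index theorem}, K-Theory \textbf{18} (1999), 181--202.

\bibitem[Q]{Q} D. Quillen, \emph{Superconnections and the Chern character}, Topology \textbf{24} (1985), 89--95.

\bibitem[SS]{SS} B.~K. So and G. Su, \emph{Regularity of the analytic torsion form on families of normal coverings}, Pacific J. Math. \textbf{291} (2017), no.~1; arXiv:1405.4631.

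\bibitem[Va]{Va} B. Vaillant, \emph{Index theory for coverings}, arXiv:0806.4043.

\end{thebibliography}

\end{document}
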